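\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\gf}{{\mathbb{F}}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Av}{{\mathbb E}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Cyclic Codes With Exponents $(p^{jk}+1)/2$ and Their Weight Enumerators for All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou, Ding, Luo and Zhang found the weight distribution of the $p$-ary cyclic code of length $p^m-1$ defined by the exponents $1$, $(p^{2k}+1)/2$ and $(p^{4k}+1)/2$ when $m/\gcd(m,k)$ is odd. In this paper, the code defined by the exponents $(p^{jk}+1)/2$, $0\le j\le t$, is studied for every odd prime power $p$ and all $m$, $k$ and $t$. Its weight distribution, the exact set of its weights and its minimum distance are determined. The main step is a closed formula for the joint distribution of the ranks and types of two dependent quadratic forms.
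\end{abstract}

\section{Introduction}\label{sec-intro}

Let $\C$ be a linear code over $\gf_p$, and let $A_i$ count its codewords of Hamming weight $i$. The numbers $A_i$ form the weight distribution of $\C$, and $\sum_i A_iz^i$ is its weight enumerator. They determine the minimum distance and the probability of an undetected error on a symmetric channel \cite{Klove}.

A linear code of length $\ell$ is cyclic if it is invariant under cyclic shifts. It is then an ideal of $\gf_p[x]/(x^\ell-1)$, generated by $(x^\ell-1)/h(x)$ for a monic divisor $h(x)$ of $x^\ell-1$, its parity-check polynomial. As usual, we say that the dual code has as many zeros as $h(x)$ has irreducible factors.

We consider the cyclic codes of length $p^m-1$ given by the exponents $(p^{jk}+1)/2$, $0\le j\le t$. Their behaviour depends on the parity of $s=k/\gcd(m,k)$. When $s$ is even, the weight of a codeword is governed by one quadratic form. Here the case $t=1$ goes back to Trachtenberg \cite{Trachtenberg}, and the case $t=2$ is the five-weight family of Zhou, Ding, Luo and Zhang \cite{ZDLZ}. Schmidt \cite{Schmidt} later found the distribution of rank and type in the relevant spaces of forms, which settles every $t$ for even $s$.

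When $s$ is odd, the weight is governed by two forms with the same coefficients, one for the squares and one for the nonsquares of $\gf_{p^m}$. The distribution of each form separately is then not enough. Luo and Feng \cite{LuoFeng} solved the case $t=1$. Related codes with three and five zeros, in which the two forms share only one coefficient, were treated for odd $m$ in \cite{LYL} and \cite{LiuLiu}. The underlying exponential sums also occur in the work of Katz and Tiep on Weil representations \cite{KT}. To our knowledge, the weight distribution has not been determined for odd $s$ and $t\ge2$. This includes all the parameters for which the three-zero code of \cite{ZDLZ} was left untreated because $m/\gcd(m,k)$ is even.

The objective of this paper is to settle the whole family, with no condition on $m$ or $k$ and with any number of zeros. We follow the power moment approach of \cite{ZDLZ}, but we never solve the systems of equations behind the moments. We show instead that these moments agree with those of two independent random forms. This is an analogue for pairs of the design property used by Schmidt \cite{Schmidt}. The grouping of consecutive ranks and the inversion with $q^2$-binomial coefficients are adapted from \cite{DG} and \cite{Schmidt}.

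Section \ref{sec-code} introduces the codes, and Section \ref{sec-prelim} prepares the tools on quadratic forms. The joint distribution (Theorem \ref{thm-joint}) and the weight distribution (Theorem \ref{thm-main}) are obtained in Section \ref{sec-wtds}. Section \ref{sec-conclusion} contains a summary and remarks.

\section{The family of codes}\label{sec-code}

The following notation is used throughout. Let $p$ be a power of an odd prime, let $m$ and $k$ be positive integers, and put
$$
e=\gcd(m,k),\qquad n=m/e,\qquad s=k/e,\qquad q=p^e,\qquad E=\gf_{p^m}=\gf_{q^n}.
$$
Let $\pi$ be a primitive element of $E$, and let $d_j=(p^{jk}+1)/2$. For $a=(a_0,\dots,a_t)\in E^{t+1}$ define
$$
f_a(x)=\tr_{E/\gf_p}\Big(\sum_{j=0}^t a_jx^{d_j}\Big),\qquad {\bf c}_a=\big(f_a(\pi^i)\big)_{i=0}^{p^m-2},
$$
and set
\begin{equation}\label{eqn-code}
\C_{(p,m,k,t)}=\{{\bf c}_a: a\in E^{t+1}\}.
\end{equation}
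By Delsarte's theorem \cite{Delsarte}, this is the cyclic code whose parity-check polynomial is the least common multiple of the minimal polynomials of $\pi^{-d_0},\dots,\pi^{-d_t}$ over $\gf_p$. The code studied in \cite{ZDLZ} is $\C_{(p,m,2k,2)}$.

Put $\nu=2n$ if $s$ is odd and $\nu=n$ if $s$ is even. Then $p^{\nu k}\equiv1\pmod{2(p^m-1)}$, so $d_{j+\nu}\equiv d_j$ and $p^{jk}d_{\nu-j}\equiv d_j$ modulo $p^m-1$. Hence increasing $t$ beyond $\lfloor\nu/2\rfloor$ does not change the code. For $t=0$ the code has the single nonzero weight $(p-1)p^{m-1}$. We therefore lose nothing by assuming
\begin{equation}\label{eqn-range}
1\le t\le n \quad (s\text{ odd}),\qquad 1\le t\le (n-1)/2\quad (s\text{ even}).
\end{equation}
Note that $n$ is odd when $s$ is even. We shall see that under (\ref{eqn-range}) the dimension is $m(t+1)$, so the dual code has $t+1$ zeros.

\section{Preliminaries on quadratic forms}\label{sec-prelim}

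Let $\chi$ be the canonical additive character of $\gf_p$, and let $\psi=\chi\circ\tr_{\gf_q/\gf_p}$. Let $\eta$ be the quadratic character of $\gf_q$, and fix a nonsquare $\lambda\in\gf_q$. Let $X$ be the set of all quadratic forms on $\gf_q^n$. For a function $F$ on $X$, we write $\Av F$ for its average and $F(0)$ for its value at the zero form.

Let $Q\in X$ have nullity $r$, that is, rank $n-r$, and put $G(Q)=\sum_x\psi(Q(x))$. It is well known \cite[Chs.~5 and 6]{LN} that
\begin{equation}\label{eqn-gauss}
G(Q)=\epsilon\,\iota(r)\,q^{(n+r)/2},\qquad G(bQ)=\eta(b)^{n-r}G(Q)\quad (b\in\gf_q^*),
\end{equation}
where $\epsilon=\pm1$. Here $\iota(r)=\sqrt{-1}$ if $q\equiv3\pmod 4$ and $n-r$ is odd, and $\iota(r)=1$ otherwise. For even rank, $\epsilon=1$ exactly when the nondegenerate part of $Q$ is hyperbolic.

\begin{definition}
The \emph{sign} of $Q$ is $\epsilon$, its \emph{class} is $c=(r,\epsilon)$, and its \emph{level} is $i=\lceil r/2\rceil$. The classes are the pairs $(r,\pm1)$ with $0\le r\le n$, except $(n,-1)$.
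\end{definition}

Put
$$
M=\lceil n/2\rceil,\qquad \kappa=q^{2M-1},\qquad \gb{x}{u}=\prod_{j=1}^u\frac{q^{2(x-j+1)}-1}{q^{2j}-1}.
$$
We need the standard identities
\begin{gather}
\prod_{j=0}^{x-1}(1-q^{2j}z)=\sum_{l}(-1)^lq^{l(l-1)}\gb xl z^l,\qquad \gb xu\gb ui=\gb xi\gb{x-i}{u-i},\label{eqn-id1}\\
z^x=\sum_h\gb xh\prod_{j=0}^{h-1}(z-q^{2j}).\label{eqn-id2}
\end{gather}
Define integers $\gamma_l(x,y)$ by
\begin{equation}\label{eqn-gamma}
\sum_l\gamma_l(x,y)z^l=\prod_{j=0}^{x-1}(1-q^{2j}z)\prod_{j=0}^{y-1}(1-q^{2j}z),
\end{equation}
and let $\mu(u,i)=(-1)^{u-i}q^{(u-i)(u-i-1)}\gb ui$ for $u\ge i$. By (\ref{eqn-id1}), the sum $\sum_{u\ge i}\mu(u,i)\gb xu$ is $1$ for $x=i$ and $0$ for every other integer $x\ge0$. The same identities give
\begin{equation}\label{eqn-conv}
\sum_{u+v=i+i'+l}\mu(u,i)\mu(v,i')\gb xu\gb xv=\gb xi\gb x{i'}\gamma_l(x-i,x-i')\qquad(i,i'\le x).
\end{equation}
Finally, Table \ref{tab-ab} attaches two numbers $\alpha(c)>0$ and $\beta(c)$ to each class $c$.

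\begin{table}[!t]
\renewcommand{\arraystretch}{2.3}
\centering
\caption{The Numbers $\alpha(c)$ and $\beta(c)$}\label{tab-ab}
\begin{tabular}{|l|l|l|l|}
\hline
$n$ & Class $c$ & $\alpha(c)$ & $\beta(c)$\\
\hline\hline
even & $(2i,\epsilon)$ & $\frac12(q^{-2i}+\epsilon q^{-M-i})$ & $\frac12(1+\epsilon q^{M-i})$\\
\hline
even & $(2i-1,\epsilon)$ & $\frac12(1-q^{-2i})$ & $0$\\
\hline
odd & $(2i,\epsilon)$ & $\dfrac{q^{2M-2i}-1}{2(q^{2M}-1)}$ & $\alpha(c)$\\
\hline
odd & $(2i-1,\epsilon)$ & $\dfrac{(q^{2M-2i}+\epsilon q^{M-i})(q^{2i}-1)}{2(q^{2M}-1)}$ & $\alpha(c)$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem-count}
Among the forms of a given level, those in a class $c$ of that level make up the proportion $\alpha(c)$. Moreover, regarding the level $i$ as a function on $X$, we have $\Av\gb iu=\gb Mu\kappa^{-u}$ for $u\ge0$.
\end{lemma}

\begin{proof}
Let $B_n(h)=q^{h(h-1)}\prod_{j=0}^{2h-1}(q^{n-j}-1)/\prod_{j=1}^h(q^{2j}-1)$. By Carlitz \cite{Carlitz} (see also \cite[Sec.~2]{Schmidt}), the number of forms of sign $\epsilon$ is $\frac12(q^{2h}+\epsilon q^h)B_n(h)$ in rank $2h$, and $\frac12(q^n-q^{2h})B_n(h)$ in rank $2h+1$. Put $h=M-i$ and
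$$
b_i=B_{2M}(h)=\gb Mi\prod_{j=0}^{h-1}(\kappa-q^{2j}).
$$
If $n$ is even, level $i$ consists of the ranks $2h$ and $2h+1$, and the class $c$ has $q^{n}b_i\alpha(c)$ elements. If $n$ is odd, level $i$ consists of the ranks $2h$ and $2h-1$. In this case
$$
B_n(h)=b_i\frac{q^{2i}-1}{q^{2M}-1},\qquad (q^n-q^{2h-2})B_n(h-1)=b_i\frac{q^{2h}-1}{q^{2M}-1}\quad(h\ge1),
$$
so $c$ has $b_i\alpha(c)$ elements. The numbers $\alpha(c)$ on each level add up to $1$. This proves the first claim and shows that level $i$ makes up the proportion $\kappa^{-M}b_i$ of $X$. By (\ref{eqn-id1}) and (\ref{eqn-id2}), $\sum_i\gb iu b_i=\gb Mu\kappa^{M-u}$.
\end{proof}

We continue to regard $r$, $\epsilon$ and $i$ as functions on $X$. Let $\delta_0$ and $\delta_1$ be the indicator functions of even and of odd $r$. Define
$$
\phi_1=1,\qquad \phi_2=\epsilon q^i\delta_0,\qquad \phi_3=\frac{q^{2i}}{q^{2i}-1}\,\delta_1,\qquad \phi_4=\frac{\epsilon q^i}{q^{2i}-1}\,\delta_1,
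$$
where $\phi_3=\phi_4=0$ for even $r$. Put
$$
F_{j,u}=\phi_j\gb iu\qquad(u\ge0\text{ for }j=1,2;\quad u\ge1\text{ for }j=3,4).
$$
Thus $F_{j,u}$ vanishes on all forms of level less than $u$.

By Lemma \ref{lem-count} and Table \ref{tab-ab}, the average $\theta_j$ of $\phi_j$ over a level is the same for all levels (all positive levels if $j=3,4$). Explicitly,
\begin{equation}\label{eqn-theta}
\begin{array}{ll}
(\theta_j)=(1,q^{-M},1,0),\quad (\phi_j(0))=(1,q^M,0,0)&\text{ for even }n,\\[1ex]
(\theta_j)=(\phi_j(0))=\Big(1,0,\dfrac{q^{2M}}{q^{2M}-1},\dfrac{q^M}{q^{2M}-1}\Big)&\text{ for odd }n.
\end{array}
\end{equation}
Consequently
\begin{equation}\label{eqn-meanF}
\Av F_{j,u}=\theta_j\gb Mu\kappa^{-u},\qquad F_{j,u}(0)=\phi_j(0)\gb Mu.
\end{equation}

\begin{lemma}\label{lem-expand}
Let $c=(r_0,\epsilon_0)$ be a class of level $i_0$. Its indicator function is a finite sum ${\bf 1}_c=\sum_{u\ge i_0}\Phi_{c,u}$, where $\Phi_{c,u}$ is a linear combination of the $F_{j,u}$ and
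$$
\Av\Phi_{c,u}=\mu(u,i_0)\gb Mu\kappa^{-u}\alpha(c),\qquad \Phi_{c,u}(0)=\mu(u,i_0)\gb Mu\beta(c).
$$
The coefficient of $F_{2,u}$ in $\Phi_{c,u}$ is $\frac12\epsilon_0q^{-i_0}\mu(u,i_0)$ if $r_0$ is even, and $0$ otherwise.
\end{lemma}

\begin{proof}
Let
$$
\phi_c=\begin{cases}
\frac12\big(\phi_1+\epsilon_0q^{-i_0}\phi_2-(1-q^{-2i_0})\phi_3\big)& \text{if $r_0$ is even},\\[1ex]
\frac12(1-q^{-2i_0})(\phi_3+\epsilon_0q^{i_0}\phi_4)& \text{if $r_0$ is odd}.
\end{cases}
$$
This function agrees with ${\bf 1}_c$ on level $i_0$, and it involves only $\phi_1$ and $\phi_2$ if $i_0=0$. Since $\sum_u\mu(u,i_0)\gb iu$ is the indicator of level $i_0$, we may take $\Phi_{c,u}=\mu(u,i_0)\phi_c\gb iu$. By (\ref{eqn-theta}), replacing each $\phi_j$ in $\phi_c$ by $\theta_j$ gives $\alpha(c)$, and replacing it by $\phi_j(0)$ gives $\beta(c)$. Now apply (\ref{eqn-meanF}).
\end{proof}

We next express the $F_{j,u}$ by Gauss sums. Let $\PP_w$ be the complex span of the functions
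$$
Q\mapsto G(b_1Q)\cdots G(b_vQ),\qquad 0\le v\le w,\quad b_1,\dots,b_v\in\gf_q^*,
$$
and let $\PP_{-1}=\{0\}$. These spaces are closed under complex conjugation, because $\overline{G(Q)}=G(-Q)$. Put
$$
J_u=q^{u-1/2}(q^{2u+2}-1)F_{4,u+1},\qquad H_u=F_{2,u}+\xi J_u,\qquad \xi=\iota(1)/\iota(0).
$$

\begin{lemma}\label{lem-degree}
We have $F_{1,u},F_{3,u}\in\PP_{2u}$, $F_{2,u}\in\PP_{2u+1}$ and $F_{4,u}\in\PP_{2u-1}$. Modulo $\PP_{2u-1}$, the function $H_u$ is a constant multiple of $G(Q)^{u+1}G(-Q)^u$.
\end{lemma}

\begin{proof}
By (\ref{eqn-gauss}), $G(Q)G(-Q)=q^{n+r}$ and $G(\lambda Q)=(-1)^{n-r}G(Q)$. Hence, for $\delta\in\{\delta_0,\delta_1\}$,
\begin{equation}\label{eqn-mono}
\delta q^{vr}\in\PP_{2v}\quad(v\ge1),\qquad \delta\, G\,q^{vr}\in\PP_{2v+1}\quad(v\ge0).
\end{equation}
For a fixed parity of $r$, the function $q^{2i}$ is a constant multiple of $q^r$, and $\epsilon q^i$ is a constant multiple of $G$. Also, $\gb iu$ is a polynomial of degree $u$ in $q^{2i}$, divisible by $q^{2i}-1$ when $u\ge1$. The four inclusions now follow from (\ref{eqn-mono}). For $F_{1,u}$ the constant term lies in $\PP_0$, and for $F_{3,u}$ there is no constant term.

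From the definitions, $H_u=\iota(0)^{-1}q^{-n/2}\,G\,R$, where $R=\gb{r/2}{u}$ for even $r$ and $R=q^u\gb{(r-1)/2}{u}$ for odd $r$. These two expressions are polynomials of degree $u$ in $q^r$ with the same leading coefficient. By (\ref{eqn-mono}), $H_u$ is therefore a multiple of $Gq^{ur}=q^{-nu}G(Q)^{u+1}G(-Q)^u$ modulo $\PP_{2u-1}$.
\end{proof}

\section{The weight distribution of the codes}\label{sec-wtds}

We first attach two quadratic forms to each codeword. Let $K=\gf_{q^{2n}}$. Define $\sigma(x)=x^{q^s}$ if $s$ is odd, and $\sigma(x)=x^{q^{s+n}}$ if $s$ is even. In both cases $\sigma$ generates the Galois group of $K/\gf_q$ and acts on $E$ as $x\mapsto x^{p^k}$. Let
$$
V_\pm=\{x\in K:\sigma^n(x)=\pm x\}.
$$
Then $V_+=E$, $V_-=\sqrt\pi\,E$ and $K=V_+\oplus V_-$. For $a\in E^{t+1}$ define
\begin{equation}\label{eqn-Q}
Q_a^\pm(x)=\tr_{E/\gf_q}\Big(\sum_{j=0}^ta_j\,x\,\sigma^j(x)\Big),\qquad x\in V_\pm.
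\end{equation}
After choosing bases of $V_+$ and $V_-$, we regard both forms as elements of $X$. Their joint distribution will follow from the lemmas below.

\begin{lemma}\label{lem-kernel}
If $c_0,\dots,c_d\in K$ are not all zero, the solutions $x\in K$ of $\sum_jc_j\sigma^j(x)=0$ form an $\gf_q$-space of dimension at most $d$.
\end{lemma}

\begin{proof}
This standard fact follows by induction on $d$. If $x_0\ne0$ is a solution, substitute $x=x_0y$. The new coefficients have sum zero, so the equation becomes a nontrivial equation of order at most $d-1$ in $\sigma(y)-y$. The map $y\mapsto\sigma(y)-y$ has kernel $\gf_q$.
\end{proof}

The bound $r_++r_-\le2t$ in the next lemma is of the kind that underlies linearized Reed--Solomon codes \cite{MP}. The alternating form in the proof comes from the work of van der Geer and van der Vlugt \cite{GV}.

\begin{lemma}\label{lem-support}
Let $a\ne0$, and let $r_\pm$ be the nullity of $Q_a^\pm$. Then $\lceil r_+/2\rceil+\lceil r_-/2\rceil\le t$. If $t=n$, the map $a\mapsto(Q_a^+,Q_a^-)$ is a bijection from $E^{n+1}$ onto $X\times X$.
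\end{lemma}

\begin{proof}
The map
$$
L(x)=\sum_{j=0}^t\big(a_j\sigma^j(x)+\sigma^{-j}(a_jx)\big)
$$
on $K$ preserves $V_+$ and $V_-$. For $x,y\in V_\pm$ we have
$$
Q_a^\pm(x+y)-Q_a^\pm(x)-Q_a^\pm(y)=\tr_{E/\gf_q}(yL(x)).
$$
So the radical of $Q_a^\pm$ is $R_\pm=V_\pm\cap\ker L$, and $\ker L=R_+\oplus R_-$. Lemma \ref{lem-kernel} gives $r_++r_-\le2t$, and equality is possible only if $a_t\ne0$. It remains to show that $r_+$ and $r_-$ are even in the case of equality. Put
$$
\Omega(x,y)=\sum_{j=1}^t\sum_{l=0}^{j-1}\sigma^{-l}\Big(a_j\big(y\sigma^j(x)-x\sigma^j(y)\big)\Big).
$$
The inner sums telescope to give $\Omega-\sigma^{-1}(\Omega)=yL(x)-xL(y)$. Thus $\Omega$ is an alternating $\gf_q$-valued form on $\ker L$. For fixed $x\ne0$, $\Omega(x,y)$ is a combination of $\sigma^{1-t}(y),\dots,\sigma^t(y)$ whose last coefficient is $-a_tx\ne0$. By Lemma \ref{lem-kernel} it does not vanish on the $2t$-dimensional space $\ker L$. So $\Omega$ is nondegenerate there. For $x\in R_+$ and $y\in R_-$ we have $\Omega(x,y)\in V_-\cap\gf_q=\{0\}$. Hence $R_+$ and $R_-$ are both nondegenerate and have even dimension.

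Now let $t=n$. If both forms vanish, then $L=0$. The coefficients of $\sigma^0,\dots,\sigma^n$ in $L$ are $2a_0,a_1,\dots,a_{n-1},2a_n$, and the automorphisms $\sigma^0,\dots,\sigma^{2n-1}$ are linearly independent over $K$. So $a=0$. The linear map $a\mapsto(Q_a^+,Q_a^-)$ is thus injective, and both spaces have $q^{n(n+1)}$ elements.
\end{proof}

The next lemma takes the place of the explicit counting of solutions in \cite{ZDLZ}.

\begin{lemma}\label{lem-moment}
Let $F(Q)=\prod_{j=1}^wG(b_jQ)$ and $F'(Q)=\prod_{j=w+1}^{w+w'}G(b_jQ)$, where $b_j\in\gf_q^*$. Suppose that $w+w'\le2t+1$, or that $w+w'=2t+2$ and the form $\sum_jb_jx_j^2$ is hyperbolic over $\gf_q$. Then
$$
q^{-n(t+1)}\sum_{a\in E^{t+1}}F(Q_a^+)F'(Q_a^-)=\Av F\;\Av F'.
$$
\end{lemma}

\begin{proof}
Give $K^{w+w'}$ the nondegenerate form $\langle x,y\rangle=\sum_jb_jx_jy_j$, and let $\sigma$ act on each coordinate. By orthogonality of characters, the left side is the number of $x\in V_+^w\times V_-^{w'}$ such that
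\begin{equation}\label{eqn-system}
\langle x,\sigma^j(x)\rangle=0\qquad(0\le j\le t).
\end{equation}
Let $x$ be a solution, and let $U$ be the $K$-span of $x,\sigma(x),\dots,\sigma^t(x)$. Since the $b_j$ lie in $\gf_q$, applying powers of $\sigma$ to (\ref{eqn-system}) shows that $U$ is totally isotropic. We claim that $\sigma(U)=U$.

If $\dim U\le t$, some $\sigma^j(x)$ with $j\le t$ lies in the span of its predecessors, and the claim follows. Suppose $\dim U=t+1$. Then $w+w'=2t+2$, and $U$ is a maximal totally isotropic subspace. Such subspaces fall into two families, and $U_1,U_2$ belong to the same family exactly when $t+1-\dim(U_1\cap U_2)$ is even \cite[Ch.~11]{Taylor}. As the form is hyperbolic over $\gf_q$, some maximal totally isotropic subspace $U_0$ satisfies $\sigma(U_0)=U_0$. Then $\dim(\sigma(U)\cap U_0)=\dim(U\cap U_0)$, so $U$ and $\sigma(U)$ belong to the same family. But $U\cap\sigma(U)$ contains $\sigma(x),\dots,\sigma^t(x)$ and so has dimension at least $t$. This forces $\sigma(U)=U$.

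It follows that $\langle x,\sigma^j(x)\rangle=0$ for all $j\ge0$. The number of solutions of (\ref{eqn-system}) is therefore unchanged when $t$ is replaced by $n$. For $t=n$, the left side equals $\Av F\,\Av F'$ by Lemma \ref{lem-support}.
\end{proof}

For functions $F,F'$ on $X$, define the bilinear expressions
$$
\Lambda(F,F')=\sum_{a\ne0}F(Q_a^+)F'(Q_a^-),\qquad \Lambda^*(F,F')=q^{n(t+1)}\Av F\,\Av F'-F(0)F'(0).
$$

\begin{lemma}\label{lem-Lambda}
If $u+v>t$, then $\Lambda(F_{j,u},F_{j',v})=0$. If $u+v\le t$, then $\Lambda(F_{j,u},F_{j',v})=\Lambda^*(F_{j,u},F_{j',v})$, with one exception: if $n$ is odd, $j=j'=2$ and $u+v=t$, then $\Lambda^*(F_{2,u},F_{2,v})=0$ and
$$
\Lambda(F_{2,u},F_{2,v})=-(q^n-1)q^t\gb{M-1}u\gb{M-1}v.
$$
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lem-support}. By Lemma \ref{lem-moment}, $\Lambda=\Lambda^*$ on $\PP_w\times\PP_{w'}$ whenever $w+w'\le2t+1$. By Lemma \ref{lem-degree}, this covers all cases with $u+v\le t$ other than $j=j'=2$, $u+v=t$.

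Consider that case. Modulo $\PP_{2u-1}$ and $\PP_{2v-1}$ respectively, $H_u$ and $\overline{H_v}$ are multiples of $G(Q)^{u+1}G(-Q)^u$ and $G(Q)^vG(-Q)^{v+1}$. The corresponding diagonal form has $t+1$ coefficients $1$ and $t+1$ coefficients $-1$, so it is hyperbolic. Lemma \ref{lem-moment} thus gives $\Lambda(H_u,\overline{H_v})=\Lambda^*(H_u,\overline{H_v})$. By the first assertion, the terms with $J_u$ or $J_v$ contribute nothing on the left. Hence
$$
\Lambda(F_{2,u},F_{2,v})=\Lambda^*(F_{2,u}+\xi J_u,\;F_{2,v}+\bar\xi J_v).
$$
We evaluate the right side by (\ref{eqn-theta}) and (\ref{eqn-meanF}). If $n$ is even, then $\Av J_u=J_u(0)=0$ for all $u$, and we obtain $\Lambda^*(F_{2,u},F_{2,v})$. If $n$ is odd, then $\Av F_{2,u}=F_{2,u}(0)=0$ for all $u$, and we obtain $\Lambda^*(J_u,J_v)$ because $|\xi|=1$. In this case
$$
J_u(0)=q^{u+n/2}\gb{M-1}u,\qquad \Av J_u=q^{-n(u+1)}J_u(0).
$$
So $\Lambda^*(J_u,J_v)=(q^{-n}-1)q^{t+n}\gb{M-1}u\gb{M-1}v$, as required.
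\end{proof}

For classes $c$ and $c'$, let $N(c,c')$ be the number of nonzero $a\in E^{t+1}$ such that $Q_a^+$ has class $c$ and $Q_a^-$ has class $c'$.

\begin{theorem}\label{thm-joint}
Let $c=(r,\epsilon)$ and $c'=(r',\epsilon')$ be classes of levels $i$ and $i'$, and put $h=t-i-i'$. If $h<0$, then $N(c,c')=0$. If $h\ge0$, then
\begin{equation}\label{eqn-N}
N(c,c')=\gb Mi\gb M{i'}\sum_{l=0}^h\gamma_l(M-i,M-i')\left(\frac{q^{n(t+1)}}{\kappa^{\,i+i'+l}}\,\alpha(c)\alpha(c')-\beta(c)\beta(c')\right)-\Theta.
\end{equation}
Here $\Theta=0$ unless $n$ is odd and both $r$ and $r'$ are even, in which case
$$
\Theta=\frac{\epsilon\epsilon'}4(q^n-1)q^h\gb{M-1}i\gb{M-1}{i'}\gamma_h(M-1-i,M-1-i').
$$
\end{theorem}

\begin{proof}
By Lemmas \ref{lem-expand} and \ref{lem-Lambda},
$$
N(c,c')=\Lambda({\bf 1}_c,{\bf 1}_{c'})=\sum_{\substack{u\ge i,\ v\ge i'\\ u+v\le t}}\Lambda(\Phi_{c,u},\Phi_{c',v}).
$$
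The sum is empty if $h<0$. If we replace $\Lambda$ by $\Lambda^*$, the term indexed by $(u,v)$ becomes
$$
\mu(u,i)\mu(v,i')\gb Mu\gb Mv\Big(q^{n(t+1)}\kappa^{-u-v}\alpha(c)\alpha(c')-\beta(c)\beta(c')\Big).
$$
By (\ref{eqn-conv}), these terms add up to the main term of (\ref{eqn-N}). The replacement changes the sum only if $n$ is odd and $r,r'$ are even. In that case the exceptional terms of Lemma \ref{lem-Lambda} contribute
$$
-\frac{\epsilon\epsilon'}4q^{-i-i'}(q^n-1)q^t\sum_{u+v=t}\mu(u,i)\mu(v,i')\gb{M-1}u\gb{M-1}v,
$$
which equals $-\Theta$ by (\ref{eqn-conv}).
\end{proof}

Formula (\ref{eqn-N}) is an alternating sum, so it does not show at once which pairs of classes occur. The next lemma answers this question.

\begin{lemma}\label{lem-positive}
For classes $c=(r,\epsilon)$ and $c'=(r',\epsilon')$, we have $N(c,c')>0$ if and only if
\begin{equation}\label{eqn-adm}
r+r'<2t,\qquad\text{or}\qquad r+r'=2t,\ \ r\text{ and }r'\text{ are even, and }\epsilon\ne\epsilon'.
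\end{equation}
\end{lemma}

\begin{proof}
The proof is given in Appendix I.
\end{proof}

We can now state our main result. Part (a) is known from \cite{ZDLZ} for $t=2$ and follows from \cite{Schmidt} in general. We include it because the same proof gives it.

\begin{theorem}\label{thm-main}
Let $p$ be any odd prime power, let $m$ and $k$ be any positive integers, and let $t$ satisfy (\ref{eqn-range}). Then $\C_{(p,m,k,t)}$ is a cyclic code with parameters $[p^m-1,\,m(t+1),\,d]$, whose weight distribution is as follows.

(a) Let $s$ be even. The code has exactly $2t+1$ nonzero weights. For $1\le i\le t$ and $\epsilon=\pm1$, the weight $\frac{p-1}p\big(p^m-\epsilon q^{M-1+i}\big)$ has frequency
\begin{equation}\label{eqn-even}
\frac{q^{2M-2i}+\epsilon q^{M-i}}2\gb{M-1}{i-1}\sum_{l=0}^{t-i}(-1)^lq^{l(l-1)}\gb{M-i}l\big(q^{n(t+1-i-l)}-1\big).
\end{equation}
All other nonzero codewords have weight $(p-1)p^{m-1}$. In particular, $d=\frac{p-1}p(p^m-q^{M-1+t})$.

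(b) Let $s$ be odd. For a class $c=(r,\epsilon)$, put $\omega(c)=\epsilon q^{(n+r)/2}$ if $e(n-r)$ is even, and $\omega(c)=0$ otherwise. The weight enumerator is
\begin{equation}\label{eqn-enum}
1+\sum_{c,c'}N(c,c')\,z^{W(c,c')},\qquad W(c,c')=\frac{p-1}{2p}\big(2p^m-\omega(c)-\omega(c')\big),
\end{equation}
where $N(c,c')$ is given by Theorem \ref{thm-joint}. The nonzero weights are exactly the numbers $W(c,c')$ for which (\ref{eqn-adm}) holds. Furthermore, $d=\frac{p-1}{2p}(2p^m-D)$, where
$$
D=\begin{cases}
q^{n/2}(q^t-1)&\text{if $m$ is even and $2t\le n$},\\
q^{(n-1)/2+t}&\text{if $m$ is odd and $2t\le n+1$},\\
q^n+q^{t-1}&\text{in the remaining cases with $e$ odd},\\
q^n+q^{t-1/2}&\text{in the remaining cases with $e$ even}.
\end{cases}
$$
\end{theorem}

\begin{proof}
Put $S_a=\sum_{x\in E}\chi(f_a(x))$. By orthogonality of characters,
\begin{equation}\label{eqn-wt}
{\rm wt}({\bf c}_a)=(p-1)p^{m-1}-\frac1p\sum_{y\in\gf_p^*}S_{ya}.
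\end{equation}

(a) Since $n$ is odd, $\lambda$ is a nonsquare in $E$. Since $s$ is even, $\lambda^{d_j}=\lambda$ for all $j$. Splitting $E^*$ into squares and nonsquares gives $2S_a=G(Q_a^+)+G(\lambda Q_a^+)$. By (\ref{eqn-gauss}), $S_a=\epsilon q^{M-1+i}$ if $Q_a^+$ has class $c=(2i-1,\epsilon)$, and $S_a=0$ if its nullity is even. In both cases $S_{ya}=S_a$ for $y\in\gf_p^*$, so (\ref{eqn-wt}) gives the stated weights. By Lemmas \ref{lem-expand} and \ref{lem-Lambda}, the number of $a\ne0$ with $Q_a^+$ in the class $c$ is
$$
\Lambda({\bf 1}_c,F_{1,0})=\sum_{u=i}^t\Lambda^*(\Phi_{c,u},F_{1,0})=\alpha(c)\sum_{u=i}^t\mu(u,i)\gb Mu\big(q^{n(t+1-u)}-1\big).
$$
This equals (\ref{eqn-even}) by (\ref{eqn-id1}) and Table \ref{tab-ab}. Lemma \ref{lem-positive}, applied with $c'=(0,1)$, shows that all $2t+1$ weights occur.

(b) The map $x\mapsto x^2$ sends $V_+\setminus\{0\}$ two-to-one onto the squares of $E^*$, and $V_-\setminus\{0\}$ two-to-one onto the nonsquares. For $x\in V_\pm$ we have $(x^2)^{d_j}=x\sigma^j(x)$. Therefore
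$$
2S_a=G(Q_a^+)+G(Q_a^-).
$$
The character $\eta$ is trivial on $\gf_p^*$ exactly when $e$ is even, and in that case $q\equiv1\pmod4$. By (\ref{eqn-gauss}), $\sum_{y\in\gf_p^*}G(yQ)=(p-1)\omega(c)$ for a form $Q$ of class $c$. Thus (\ref{eqn-wt}) gives ${\rm wt}({\bf c}_a)=W(c,c')$, where $c$ and $c'$ are the classes of $Q_a^+$ and $Q_a^-$.

It remains to maximize $\omega(c)+\omega(c')$ subject to (\ref{eqn-adm}). Suppose that $0\le r,r'\le n$ and $r+r'\le B$. By convexity, $q^{r/2}+q^{r'/2}$ is at most $q^{B/2}+1$, and it is at most $q^{n/2}+q^{(B-n)/2}$ if $B\ge n$. We distinguish three cases.

\emph{Case A}, $m$ even and $2t\le n$. If $r+r'=2t$, the signs differ, so the sum is at most $q^{n/2}(q^t-1)$. This value is attained by $(2t,1)$ and $(0,-1)$. Now let $r+r'<2t$. If $e$ is even, then $q\ge9$ and the sum is at most $q^{n/2}(q^{t-1/2}+1)$. If $e$ is odd, then $n$ is even, only even nullities contribute, and the sum is at most $q^{n/2}(q^{t-1}+1)$. Neither bound exceeds $q^{n/2}(q^t-1)$.

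\emph{Case B}, $m$ odd and $2t\le n+1$. Only odd nullities contribute, and $\omega(2i-1,\epsilon)=\epsilon q^{(n-1)/2+i}$. Since $i+i'\le t$, and $q^i+q^{i'}\le q^{i+i'}$ for $i,i'\ge1$, the sum is at most $q^{(n-1)/2+t}$. This value is attained by $(2t-1,1)$ and $(0,1)$.

\emph{Case C}, all other parameters. Put $B=2t-1$ if $e$ is even and $B=2t-2$ if $e$ is odd. Then $n\le B<2n$. Unless $\omega(c)$ and $\omega(c')$ are both positive, the sum is at most $q^n$. If both are positive, the signs agree, and $r\equiv r'\pmod 2$ when $e$ is odd. So $r+r'\le B$, and the sum is at most $q^n+q^{B/2}$. This value is attained by $(n,1)$ and $(B-n,1)$.

In both (a) and (b), every $a\ne0$ gives a codeword of positive weight. Hence $a\mapsto{\bf c}_a$ is injective. The dimension is therefore $m(t+1)$, and counting the vectors $a$ is the same as counting codewords.
\end{proof}

If $m/\gcd(m,k)$ is odd and at least $5$, part (a) applied to $\C_{(p,m,2k,2)}$ returns the five-weight tables of \cite{ZDLZ}. The complementary case looks quite different.

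\begin{corollary}\label{cor-three}
Let $m/\gcd(m,k)$ be even and at least $4$, and put $w=p^{\gcd(m,k)}$. Then $\C_{(p,m,2k,2)}$ has dimension $3m$ and the weight distribution in Table \ref{tab-three}, where $N$ is evaluated with $q=w^2$, $n=m/(2\gcd(m,k))$ and $t=2$. If $n\ge5$, it has exactly $23$ nonzero weights for $w>3$ and exactly $19$ for $w=3$, and its minimum distance is
$$
(p-1)p^{m-1}-\tfrac{p-1}2\,p^{m/2-1}(w^4-1).
$$
\end{corollary}

\begin{table}[!t]
\renewcommand{\arraystretch}{1.9}
\centering
\caption{Nonzero Weights $(p-1)p^{m-1}-\frac{p-1}{2}p^{m/2-1}x$ of the Code in Corollary \ref{cor-three}}\label{tab-three}
\begin{tabular}{|l|l|}
\hline
Value of $x$ & Frequency\\
\hline\hline
$0$ & $2\sum_{r=0}^2N((r,1),(r,-1))$\\
\hline
$2\epsilon w^r$,\quad $r\in\{0,1\}$ & $N((r,\epsilon),(r,\epsilon))$\\
\hline
$\epsilon w^r+\epsilon'w^{r'}$,\quad $(r,r')\in\{(1,0),(2,0),(3,0),(2,1)\}$ & $2N((r,\epsilon),(r',\epsilon'))$\\
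\hline
$\epsilon(w^4-1)$ & $2N((4,\epsilon),(0,-\epsilon))$\\
\hline
\multicolumn{2}{l}{Here $\epsilon,\epsilon'=\pm1$. Terms with a pair that is not a class are zero, and equal weights are merged.}
\end{tabular}
\end{table}

\begin{proof}
Here $\gcd(m,2k)=2\gcd(m,k)$ is even and $2k/\gcd(m,2k)$ is odd. So Theorem \ref{thm-main}(b) applies with $\omega(r,\epsilon)=\epsilon p^{m/2}w^r$. The table lists the pairs satisfying (\ref{eqn-adm}), using the symmetry of (\ref{eqn-N}). For $n\ge5$ all of them are pairs of classes. The values of $x$ are then $0$ and, up to sign,
$$
2,\ \ w-1,\ \ w+1,\ \ 2w,\ \ w^2-w,\ \ w^2-1,\ \ w^2+1,\ \ w^2+w,\ \ w^3-1,\ \ w^3+1,\ \ w^4-1.
$$
This list is strictly increasing for $w\ge5$. For $w=3$ the only coincidences are $2=w-1$ and $2w=w^2-w$.
\end{proof}

The following enumerators are obtained by evaluating (\ref{eqn-enum}).

\begin{example}
Let $p=3$, $m=4$, $k=1$ and $t=2$, so that the exponents are $1,2,5$. The code has parameters $[80,12,30]$ and weight enumerator
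\begin{multline*}
1+16z^{30}+11600z^{42}+9600z^{45}+72680z^{48}+116000z^{51}+172880z^{54}\\
+92800z^{57}+46424z^{60}+4800z^{63}+4640z^{66}.
\end{multline*}
\end{example}

\begin{example}
Let $p=3$, $m=6$, $k=2$ and $t=2$. This is the code of \cite{ZDLZ} with exponents $1,5,41$, taken with an even $m$. It has parameters $[728,18,234]$ and weight enumerator
\begin{multline*}
1+728z^{234}+728z^{252}+32760z^{378}+238784z^{396}+232232z^{414}+1500408z^{432}\\
+21195720z^{450}+97500312z^{468}+155027600z^{486}+93261168z^{504}\\
+16956576z^{522}+976248z^{540}+232232z^{558}+238784z^{576}+26208z^{594}.
\end{multline*}
\end{example}

\begin{example}
Let $p=3$, $m=5$, $k=1$ and $t=3$, so that the exponents are $1,2,5,14$. The code has parameters $[242,20,81]$ and weight enumerator
\begin{multline*}
1+484z^{81}+1306800z^{126}+4704480z^{135}+110816640z^{144}+841317840z^{153}\\
+1781801956z^{162}+673054272z^{171}+70906968z^{180}+2352240z^{189}+522720z^{198}.
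\end{multline*}
\end{example}

\section{Summary and remarks}\label{sec-conclusion}

We have determined the weight distribution, the set of weights and the minimum distance of $\C_{(p,m,k,t)}$ for all parameters. In particular, the three-zero code of \cite{ZDLZ} is now understood without any hypothesis on $m/\gcd(m,k)$.

Theorem \ref{thm-joint} gives more than the Hamming weights. For $b\in\gf_p$, the number of $x\in E$ with $f_a(x)=b$ is
$$
p^{m-1}+\frac1p\sum_{y\in\gf_p^*}\chi(-by)S_{ya}.
$$
By (\ref{eqn-gauss}) and the expressions for $S_a$ in the proof of Theorem \ref{thm-main}, this number depends only on $b$ and on the classes of $Q_a^+$ and $Q_a^-$. The numbers $N(c,c')$ therefore also determine the value distribution of $S_a$ and the complete weight enumerator of $\C_{(p,m,k,t)}$.

\section*{Appendix I}

{\em Proof of Lemma \ref{lem-positive}}:

Let $i$, $i'$ and $h$ be as in Theorem \ref{thm-joint}. Condition (\ref{eqn-adm}) says that $h\ge0$, with the exclusion of the case where $h=0$, $r$ and $r'$ are even, and $\epsilon=\epsilon'$. Since $N(c,c')=0$ for $h<0$, we may assume $h\ge0$.

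Put $g_l=(-1)^l\gamma_l(M-i,M-i')$. By (\ref{eqn-gamma}), $g_l$ is the $l$-th elementary symmetric function of the list
\begin{equation}\label{eqn-list}
1,q^2,\dots,q^{2(M-i-1)},\quad 1,q^2,\dots,q^{2(M-i'-1)}.
\end{equation}
Hence $g_0=1$ and, since $q\ge3$,
\begin{equation}\label{eqn-g}
0\le g_{l+1}\le g_1g_l,\qquad g_1<\frac{2q^{2M}}{q^2-1}\le\frac34\kappa.
\end{equation}
We rewrite (\ref{eqn-N}) as
$$
N(c,c')=C\sum_{l=0}^h(-1)^lg_l\kappa^{-l}\tau_l,\qquad C=\gb Mi\gb M{i'}\frac{q^{n(t+1)}}{\kappa^{\,i+i'}}\alpha(c)\alpha(c')>0,
$$
where the numbers $\tau_l$ are as follows.

\emph{Case 1}, $n$ even and $r$ or $r'$ odd. Here $\beta(c)\beta(c')=0$, so $\tau_l=1$.

\emph{Case 2}, $n$, $r$ and $r'$ even. Here $\beta(c)=\epsilon q^{M+i}\alpha(c)$, and likewise for $c'$. So $\tau_l=1-\epsilon\epsilon'q^{-n(h-l)-l}$.

\emph{Case 3}, $n$ odd and $r$ or $r'$ odd. Here $\beta=\alpha$ and $\kappa=q^n$, so $\tau_l=1-q^{-n(h-l+1)}$.

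\emph{Case 4}, $n$ odd and $r$, $r'$ even. For $l<h$, $\tau_l$ is as in Case 3, and we absorb $\Theta$ into the last term. Put $g_h'=(-1)^h\gamma_h(M-1-i,M-1-i')$. Then $q^{2h}g'_h$ is the $h$-th elementary symmetric function of the list (\ref{eqn-list}) with the two entries $1$ removed. So $0\le q^{2h}g_h'\le g_h$. Since $\gb Mi\alpha(c)=\frac12\gb{M-1}i$, and likewise for $c'$, we obtain
$$
\tau_h=(1-q^{-n})(1-\epsilon\epsilon'\vartheta),\qquad \vartheta=q^hg_h'/g_h\in[0,q^{-h}].
$$
If $g_h=0$, then $\Theta=0$ and we take $\vartheta=0$. If $h=0$, then $\vartheta=1$.

Suppose first that $h=0$. Then $N(c,c')=C\tau_0$. This vanishes in Cases 2 and 4 when $\epsilon=\epsilon'$, and it is positive otherwise.

Suppose now that $h\ge1$. In Cases 1 and 3, and in Case 2 with $\epsilon=\epsilon'$, the $\tau_l$ are positive and nonincreasing. In Case 2 with $\epsilon\ne\epsilon'$, they lie between $1$ and $1+q^{-h}\le4/3$. Case 4 differs from Case 3 only by a factor in $[2/3,4/3]$ in $\tau_h$. So in every case $0<\tau_{l+1}\le\frac43\tau_l$ for $0\le l<h$. By (\ref{eqn-g}), the nonnegative numbers $T_l=g_l\kappa^{-l}\tau_l$ then satisfy $T_0>T_1\ge T_2\ge\dots\ge T_h$. Their alternating sum is therefore positive, and so $N(c,c')>0$.

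\end{document}
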